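\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\h}{ht}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ini}{in}

\title[Projective dimension of Koszul algebras]{Linear syzygies over quadrics and the projective dimension of Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

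\begin{document}

\begin{abstract}
We prove that the projective dimension of a Koszul algebra is at most its number of defining quadrics for two classes of algebras, in both of which that number is arbitrary. Along the way we extend the linear syzygy theorem to modules with a linear resolution over a quadric hypersurface.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a standard graded polynomial ring over a field $K$ and let $I$ be a homogeneous ideal containing no linear form. The algebra $R=S/I$ is \emph{Koszul} if $K$ has a linear free resolution over $R$. This forces $I$ to be generated by quadrics. We study the length of the minimal free resolution of $R$ over $S$, which is the subject of the following question.

\begin{qst}[{Avramov--Conca--Iyengar \cite[Question 6.5]{ACI}}]\label{QACI}
Let $R=S/I$ be a Koszul algebra, with $I$ minimally generated by $g$ quadrics. Is $\beta_i^S(R)\leq\binom{g}{i}$ for all $i$? In particular, is $\pd_S R\leq g$?
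\end{qst}

The Taylor resolution gives a positive answer when $I$ has a Gr\"obner basis of quadrics. The same then holds for quotients of such algebras by regular sequences of linear forms, but not every Koszul algebra arises in this way \cite{Conca}. Positive answers have also been obtained by Boocher, Hassanzadeh and Iyengar for $g\leq 3$ \cite{BHI}, by Mastroeni for almost complete intersections \cite{Mastroeni}, and by Mantero and Mastroeni for $g=4$ \cite{MM}. The bound is known for the linear strand of the resolution \cite{BHI}, and hence for algebras of regularity one.

The bounds that hold for arbitrary ideals of quadrics are much larger than $g$. The general bound of Ananyan and Hochster \cite{AH} is exponential in $g$. In height two, Huneke, Mantero, McCullough and Seceleanu \cite{HMMS} showed that the optimal bound is $2g-2$. In height three, a linear bound was recently found by Greif, Mantero and McCullough \cite{GMM}.

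We do not settle Question~\ref{QACI} in general, and we do not bound the individual Betti numbers. Our main result answers the question on projective dimension in two situations, neither of which restricts $g$ or requires a quadratic Gr\"obner basis. In the first, $R$ has the \emph{Backelin--Roos property}: it is the quotient of a complete intersection of quadrics by an ideal with a $2$-linear resolution over that complete intersection.

\begin{thm*}
Let $R=S/I$ be a Koszul algebra over any field, with $I$ minimally generated by $g$ quadrics. Then $\pd_S R\leq g$ in each of the following cases:
\begin{enumerate}
\item $R$ has the Backelin--Roos property and $\reg_S R\leq 2$;
\item $I$ is contained in an ideal $\p$ generated by $e$ independent linear forms, and $I\cap\p^2$ contains $e$ independent quadrics.
\end{enumerate}
In both cases the bound is attained for every $g$.
\end{thm*}

Each case comes from a more precise statement. Green's linear syzygy theorem \cite{Green} implies that a torsion-free $S$-module with $m$ generators and a linear resolution has depth at least $\dim S-m+1$. Case (1) rests on a version of this fact over complete intersections of quadrics, where resolutions are usually infinite. Over a quadric hypersurface the same depth estimate holds for all submodules of free modules that have a linear resolution (Corollary~\ref{quadric}). Case (2) follows from a bound that applies to any Koszul algebra and any linear prime containing its ideal (Theorem~\ref{linear}).

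Section 2 collects the results we use. In Section 3 we describe the method, deduce the main theorem from the two statements just mentioned, and give examples. Those two statements are proved in Sections 4 and 5. Section 6 lists some remaining questions.

\section{Background}

\subsection{Preliminaries}

Throughout, $S$ has $n$ variables and homogeneous maximal ideal $\m$. Modules over $S$ and its quotients are finitely generated and graded, apart from local cohomology modules. The hypotheses and conclusions of our results are unaffected by enlarging the field, so we assume that $K$ is infinite. A \emph{linear prime} is an ideal generated by linear forms.

We write $\beta^S_{i,j}(M)=\dim_K\Tor_i^S(M,K)_j$. If $Q$ is a standard graded algebra and $M$ is a $Q$-module, then
$$\reg_Q M=\sup\{j-i : \Tor_i^Q(M,K)_j\neq 0\}.$$
We call $M$ a \emph{linear} $Q$-module if $\Tor_i^Q(M,K)_j=0$ whenever $j\neq i$. An ideal $J\subseteq Q$ has a \emph{$2$-linear resolution} if $J(2)$ is linear.

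\begin{rmk}\label{cut}
Let $z$ be a linear form that is regular on $Q$ and on $M$. Then the graded Betti numbers of $M/zM$ over $Q/zQ$ are those of $M$ over $Q$. Moreover, if $Q$ is Koszul, then so is $Q/zQ$ by \cite{BF}.
\end{rmk}

\begin{rmk}\label{socle}
The Koszul complex identifies $\Tor_n^S(M,K)_{n+j}$ with the degree $j$ part of the socle of $M$.
\end{rmk}

\begin{thm}[{Avramov--Eisenbud \cite[Theorem 1]{AE}}]\label{AvEis}
If $R=S/I$ is Koszul and $M$ is an $R$-module, then $\reg_R M\leq\reg_S M$.
\end{thm}

\subsection{Linear strands}

Let $M$ be an $S$-module that vanishes in negative degrees. We denote the total rank of its linear strand by
$$\lambda_S(M)=\sum_{i\geq0}\beta^S_{i,i}(M).$$
The Koszul complex of $M$ has no boundaries in the relevant degrees, so
$$\Tor_i^S(M,K)_i=\ker\Big(\textstyle\bigwedge^iS_1\otimes M_0\longrightarrow\bigwedge^{i-1}S_1\otimes M_1\Big).$$
This formula has two immediate consequences.

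\begin{rmk}\label{strand}
The number $\lambda_S(M)$ depends only on the submodule generated by $M_0$. If $N$ also vanishes in negative degrees and a homogeneous map $M\to N$ is injective in degree zero, then $\lambda_S(M)\leq\lambda_S(N)$.
\end{rmk}

The dual of the linear strand has the following description over any standard graded algebra. We write $(-)^*$ for the $K$-dual.

\begin{prop}[{\cite[Chapter 1, Proposition 3.1]{PP}}]\label{diagonal}
Let $Q$ be a standard graded algebra with quadratic dual $Q^!$, and let $M$ be a $Q$-module generated in degree zero. Regard $M_1^*$ as a subspace of $Q_1^*\otimes M_0^*$. Then $Q^!$ is the subalgebra $\bigoplus_i\Ext^i_Q(K,K)_{-i}$ of the Yoneda algebra, and there is an isomorphism of $Q^!$-modules
$$\bigoplus_i\Ext_Q^i(M,K)_{-i}\cong (Q^!\otimes_K M_0^*)/Q^!M_1^*.$$
\end{prop}

\subsection{Complete intersections of quadrics}

The Yoneda algebra of a complete intersection is known explicitly. We need the following part of its description.

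\begin{thm}[{Tate \cite{Tate}, Sj\"odin \cite{Sjodin}; see \cite[Section 10.2]{Avramov}}]\label{clifford}
Let $Q=S/(q_1,\ldots,q_c)$, where $q_1,\ldots,q_c$ is a regular sequence of quadrics. Then $Q$ is Koszul. The algebra $U=\Ext_Q(K,K)=Q^!$ is a free module of rank $2^n$ over a central polynomial subring $K[\chi]=K[\chi_1,\ldots,\chi_c]$ generated in cohomological degree two. The natural map $U\to\Ext_S(K,K)=S^!$ induces an isomorphism $U/(\chi)U\cong S^!$.
\end{thm}

\begin{dfn}\label{BR}
A Koszul algebra $R=S/I$ has the \emph{Backelin--Roos property} if $I$ contains a regular sequence of quadrics $q_1,\ldots,q_c$ such that $I/(q_1,\ldots,q_c)$ has a $2$-linear resolution over $Q=S/(q_1,\ldots,q_c)$.
\end{dfn}

The condition on the resolution says that $Q\to R$ is a Golod homomorphism. See \cite{HI} and \cite{CINR} for this equivalence and for examples.

\begin{rmk}\label{regbound}
Let $Q$ be as in Theorem~\ref{clifford} and let $M$ be a $Q$-module. The change of rings spectral sequence $\Tor^Q(M,\Tor^S(Q,K))\Rightarrow\Tor^S(M,K)$ gives $\reg_SM\leq\reg_QM+c$.
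\end{rmk}

\section{Main results}

\subsection{The method of proof}

In both cases of the main theorem we go modulo a maximal regular sequence of linear forms and examine a socle element $s$.

In the first case, $s$ has degree one in a linear module over a complete intersection of quadrics in $p$ variables. We show that killing $s$ produces a module whose linear strand has total rank at least $2^p$. Torsion-freeness and the Taylor resolution bound the same rank from above. Comparing the two exponents gives the sharp bound on $p$.

In the second case, $s$ may have any degree $j$. We use the Koszul property to lift $s$ to a torsion element in the $j$-th tensor power of $\p/I$. Each generalized row of the coefficient matrix of $I$ defines a map from this tensor power to a polynomial ring. When there are too many variables, these maps force $s$ to vanish.

\subsection{Proof of the main theorem}

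We assume Theorems~\ref{modules} and~\ref{linear} for the moment. The first gives a statement that involves only the last column of the Betti table.

\begin{prop}\label{lastcolumn}
Let $R=S/I$ be a Koszul algebra with the Backelin--Roos property, defined by $g$ quadrics, and put $p=\pd_SR$. If $\beta^S_{p,p+j}(R)\neq0$ for some $j\leq2$, then $p\leq g$.
\end{prop}

\begin{proof}
Write $R=Q/J$ as in Definition~\ref{BR}. The ideal $J$ has $m=g-c$ minimal generators. Suppose that $p>g$. Then $J\neq0$, so $p\geq c+2$. Since $I\subseteq\m^2$, we also have $j\in\{1,2\}$.

As $\pd_SQ=c$, there are isomorphisms $\Tor_{i+1}^S(R,K)\cong\Tor_i^S(J,K)$ for $i>c$. Hence the linear $Q$-module $M=J(2)$ satisfies
$$\pd_SM=p-1\qquad\text{and}\qquad\beta^S_{p-1,(p-1)+(j-1)}(M)\neq0.$$
Theorem~\ref{modules} gives $p-1\leq c+m-1=g-1$, a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $R=S/I$ be a Koszul algebra, with $I$ minimally generated by $g$ quadrics. Then $\pd_S R\leq g$ if either of the following holds:
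\begin{enumerate}
\item $R$ has the Backelin--Roos property and $\reg_SR\leq2$;
\item $I$ lies in a linear prime $\p$ with $\dim_K(I\cap\p^2)_2\geq\h\p$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $I\neq 0$. Part (1) follows from Proposition~\ref{lastcolumn}. Part (2) is the case $t\geq e$ of Theorem~\ref{linear}.
\end{proof}

The next examples show that the bound cannot be lowered. They are defined by quadratic monomials, so they are Koszul \cite{Froberg}.

\begin{eg}\label{tight}
Let $I=(v^2,xy_1,\ldots,xy_{g-1})$ and $Q=S/(v^2)$. The ideal $IQ$ is isomorphic to $(y_1,\ldots,y_{g-1})Q(-1)$, so it has a $2$-linear resolution over $Q$. The minimal resolution of $S/I$ is the tensor product of those of $S/(v^2)$ and $S/x(y_1,\ldots,y_{g-1})$. Thus case (1) applies and $\pd_SS/I=g$.

Next let $I=(x_1^2,\ldots,x_e^2,x_1w_1,\ldots,x_1w_{g-e})$ in $S=K[x_1,\ldots,x_e,w_1,\ldots,w_{g-e}]$, where $1\leq e\leq g$. Case (2) applies with $\p=(x_1,\ldots,x_e)$. The monomial $x_1\cdots x_e$ is a nonzero socle element, so $\pd_SS/I=g$.
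\end{eg}

\begin{eg}
The Koszul hypothesis is essential in case (2). The ideal
$$(x^2,\ y^2,\ a_1x+b_1y,\ \ldots,\ a_{g-2}x+b_{g-2}y)$$
satisfies the remaining hypothesis with $\p=(x,y)$, but its quotient has projective dimension $2g-2$; see \cite{McCullough} and \cite{HMMS}.
\end{eg}

\subsection{Some consequences}

The following hypotheses are often easier to recognize than those of Theorem~\ref{main}.

\begin{cor}\label{hypersurface}
Let $I$ be minimally generated by $g$ quadrics. If $I/(q)$ has a $2$-linear resolution over $S/(q)$ for some nonzero quadric $q\in I$, then $\pd_SS/I\leq g$.
\end{cor}

\begin{proof}
If $g=1$ there is nothing to prove. Otherwise Corollary~\ref{quadric} gives $\pd_S I/(q)\leq g-1$, and the claim follows from the exact sequence $0\to I/(q)\to S/(q)\to S/I\to0$.
\end{proof}

\begin{cor}\label{artinian}
Let $B$ be an Artinian algebra defined by quadrics, with maximal ideal $\m_B$. Let $R=B[w_1,\ldots,w_d]/J$, where $J\subseteq\m_BB[w_1,\ldots,w_d]$ is generated by quadrics. If $R$ is Koszul and is defined by $g$ quadrics in all, then $\pd_SR\leq g$.
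\end{cor}

\begin{proof}
Write $B=K[x_1,\ldots,x_e]/\mathfrak{a}$ with $\mathfrak{a}$ generated by quadrics, and put $\p=(x_1,\ldots,x_e)$. The ideal $I$ of $R$ lies in $\p$, and $\mathfrak{a}_2\subseteq I\cap\p^2$. Since $\h\mathfrak{a}=e$, we have $\dim_K\mathfrak{a}_2\geq e$. Now apply Theorem~\ref{main}(2).
\end{proof}

\begin{cor}\label{defect}
Let $R=S/I$ be a Koszul algebra defined by $g\geq1$ quadrics. If some component of $\operatorname{Spec}R$ of maximal dimension is supported on a linear space, then
$$\dim R-\depth R\leq g-1.$$
\end{cor}

\begin{proof}
Apply Theorem~\ref{linear} with $e=\h I$ and use the Auslander--Buchsbaum formula.
\end{proof}

Equality holds in Corollary~\ref{defect} for $I=x(y_1,\ldots,y_g)$.

\section{Linear modules over complete intersections of quadrics}

In this section $Q=S/(q_1,\ldots,q_c)$ is a complete intersection of quadrics of dimension $d=n-c$. We begin with the lower bound on linear strands, which is the main point of the argument.

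\begin{prop}\label{lower}
Let $M$ be a linear $Q$-module and let $s\in M_1$ be a nonzero socle element. Then $\lambda_S(M/Ks)\geq2^n$.
\end{prop}

\begin{proof}
Put $N=M/Ks$ and apply $\Ext_Q(-,K)$ to the exact sequence
$$0\longrightarrow K(-1)\longrightarrow M\longrightarrow N\longrightarrow0.$$
Since $M$ is linear, $\Ext^i_Q(M,K)$ is concentrated in internal degree $-i$. Since $Q$ is Koszul, $\Ext^i_Q(K(-1),K)$ is concentrated in internal degree $-i-1$. The map from the first to the second is therefore zero, and we obtain exact sequences
\begin{equation}\label{ses}
0\longrightarrow\Ext_Q^{i-1}(K(-1),K)\longrightarrow\Ext_Q^i(N,K)\longrightarrow\Ext_Q^i(M,K)\longrightarrow0.
\end{equation}
Both outer terms lie in internal degree $-i$, so $N$ is linear.

Let $E=\Ext_Q(N,K)$. By Proposition~\ref{diagonal}, $E\cong(U\otimes N_0^*)/UN_1^*$. Theorem~\ref{clifford} then gives
$$E/(\chi)E\cong(S^!\otimes N_0^*)/S^!N_1^*.$$
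By Proposition~\ref{diagonal}, now applied over $S$, the right side has dimension $\lambda_S(N)$. Hence, by Nakayama's lemma, the graded $K[\chi]$-module $E$ is generated by $\lambda_S(N)$ elements.

The connecting maps in \eqref{ses} commute with the Yoneda action of the even-degree elements $\chi_1,\ldots,\chi_c$. Thus $E$ contains a shifted copy of $U$, which is a free $K[\chi]$-module of rank $2^n$. So $E$ has rank at least $2^n$ and needs at least that many generators.
\end{proof}

The upper bound compares a linear strand with the Taylor resolution of the lowest-degree part of an initial module. This comparison is used for ideals of quadrics in \cite{BHI}.

\begin{lem}\label{upper}
Let $A\subseteq S$ be the subring generated by $n-c$ independent linear forms. Let $N$ be an $S$-module that is finite and torsion-free over $A$ and vanishes in negative degrees. If $\dim_KN_0=m$, then
$$\lambda_S(N)\leq2^c(2^m-1).$$
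\end{lem}

\begin{proof}
Embed $N$ in a graded free $A$-module and choose a monomial order on that module. Graded Betti numbers do not decrease on passing to an initial module, so $\lambda_A(N)\leq\lambda_A(\ini N)$. By Remark~\ref{strand}, $\lambda_A(\ini N)=\lambda_A(N')$, where $N'$ is generated by the $m$ monomials spanning $(\ini N)_0$. The module $N'$ is a direct sum of shifted monomial ideals with $m_1,\ldots,m_r$ generators, where $\sum m_a=m$. Their Taylor resolutions give
$$\lambda_A(N)\leq\sum_a(2^{m_a}-1)\leq2^m-1.$$

We now adjoin the remaining $c$ variables one at a time. For a sequence $\underline{w}$ of variables and a further variable $x$, Koszul homology fits into exact sequences
$$H_i(\underline{w};N)_i\longrightarrow H_i(\underline{w},x;N)_i\longrightarrow H_{i-1}(\underline{w};N)_{i-1}.$$
Each new variable therefore at most doubles the total rank of the linear strand.
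\end{proof}

Torsion-freeness can be lost on passing to a hyperplane section. The next lemma shows that no torsion appears in degree zero as long as enough variables remain.

\begin{lem}\label{restrict}
Let $A$ be a polynomial ring in more than $m$ variables, let $F$ be a graded free $A$-module, and let $W\subseteq F_0$ be a subspace of dimension $m$. Then $W\to F/zF$ is injective for all $z$ in a nonempty open subset of $A_1$.
\end{lem}

\begin{proof}
For $z\neq0$, the condition says that the linear map
$$F_{-1}\oplus W\longrightarrow F_0,\qquad(f,u)\longmapsto zf+u,$$
is injective. This is an open condition on $z$.

To see that it can be met, regard the elements of $F$ as vectors of polynomials. Since $K$ is infinite, a nonzero vector is nonzero at some $K$-rational point. Choosing points one at a time, we find at most $m$ points such that no nonzero element of $W$ vanishes at all of them. As $\dim A>m$, some nonzero linear form $z$ vanishes at all these points. Then $W\cap zF=0$.
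\end{proof}

\begin{thm}\label{modules}
Let $M\neq0$ be a linear $Q$-module with $m$ minimal generators that embeds in a graded free $Q$-module, and put $p=\pd_SM$. If $\beta^S_{p,p}(M)\neq0$ or $\beta^S_{p,p+1}(M)\neq0$, then
$$p\leq c+m-1.$$
\end{thm}

\begin{proof}
Suppose that $p\geq c+m$. Put $\delta=\depth M=n-p$, so that $d-\delta=p-c\geq m$.

Let $A\subseteq S$ be generated by a linear system of parameters of $Q$. Since $Q$ is Cohen--Macaulay, it is free over $A$. Thus $M$ embeds in a graded free $A$-module $F$, and $\depth_AM=\delta$. We choose $z_1,\ldots,z_\delta\in A_1$ successively so that they form an $M$-regular sequence and the map
$$M_0\longrightarrow F/(z_1,\ldots,z_i)F$$
is injective for each $i$. This is possible because each requirement holds on a nonempty open set of choices of $z_i$. For the first requirement, this is prime avoidance. For the second, it is Lemma~\ref{restrict}, since $A/(z_1,\ldots,z_{i-1})$ has at least $d-\delta+1>m$ variables.

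We use a bar for reduction modulo $z_1,\ldots,z_\delta$. Then $\overline S$ has $p$ variables, $\overline Q$ is a complete intersection of $c$ quadrics, and $\overline A$ has $p-c\geq1$ variables. By Remarks~\ref{cut} and~\ref{socle}, $\overline M$ is a linear $\overline Q$-module with a nonzero socle element $s$ of degree zero or one.

Let $T$ be the $\overline A$-torsion submodule of $\overline M$. It is a graded $\overline S$-submodule, and it contains $s$ because $\overline A\neq K$. The map $\overline M\to\overline F$ kills $T$ and is injective in degree zero. Hence $T_0=0$, and $s$ has degree one.

The surjection $\overline M/Ks\to\overline M/T$ is bijective in degree zero, and $\overline M/T$ is finite and torsion-free over $\overline A$. Proposition~\ref{lower}, Remark~\ref{strand} and Lemma~\ref{upper} now give
$$2^p\leq\lambda_{\overline S}(\overline M/Ks)\leq\lambda_{\overline S}(\overline M/T)\leq2^c(2^m-1)<2^{c+m}.$$
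This contradicts $p\geq c+m$.
\end{proof}

Over a hypersurface, the hypothesis on the last column of the Betti table is automatic.

\begin{cor}\label{quadric}
Let $Q=S/(q)$ for a nonzero quadric $q$. Let $M\neq0$ be a linear $Q$-module with $m$ minimal generators that embeds in a graded free $Q$-module. Then $\pd_SM\leq m$. Equivalently,
$$\depth M\geq\dim Q-m+1.$$
\end{cor}

\begin{proof}
Remark~\ref{regbound} gives $\reg_SM\leq1$, so Theorem~\ref{modules} applies with $c=1$.
\end{proof}

Equality holds, after a shift of degree, for the ideal generated by a $Q$-regular sequence of $m$ linear forms.

\section{Koszul algebras whose ideal lies in a linear prime}

In this section $R=S/I$ is Koszul, $I=(f_1,\ldots,f_g)\neq0$, and $I$ lies in the linear prime $\p=(x_1,\ldots,x_e)$. We write
$$S=K[x_1,\ldots,x_e,w_1,\ldots,w_d],\qquad\q=\p/I,\qquad A=R/\q=K[w_1,\ldots,w_d].$$
Tensor powers are taken over $R$. The following lifting statement is where the Koszul property enters.

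\begin{prop}\label{lift}
For every $j\geq1$, multiplication $\q^{\otimes j}\to R$ induces a surjection
$$H^0_\m(\q^{\otimes j})_j\longrightarrow H^0_\m(R)_j.$$
\end{prop}

\begin{proof}
Let $G$ be the minimal free resolution of $\q$ over $R$. Since $\reg_SA=0$, Theorem~\ref{AvEis} shows that $A$ is a linear $R$-module. Hence $G_i$ is generated in degree $i+1$, and the $i$-th term of $G^{\otimes a}$ is a free module generated in degree $a+i$. We put $G^{\otimes0}=R$.

For a complex $C$ of $R$-modules, let $H^*_\m(C)$ be the cohomology of the tensor product of $C$ with the \v{C}ech complex on generators of $\m$. The cone of the map $G\to R$ is quasi-isomorphic to $A$. Tensoring with $G^{\otimes a}$ preserves quasi-isomorphisms, so for each $a\geq0$ we obtain an exact sequence
\begin{equation}\label{triangle}
H^0_\m(G^{\otimes(a+1)})\longrightarrow H^0_\m(G^{\otimes a})\longrightarrow H^0_\m(G^{\otimes a}\otimes_RA).
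\end{equation}
The only nonzero local cohomology module of $A$ is $H^d_\m(A)$. Therefore
$$H^0_\m(G^{\otimes a}\otimes_RA)\cong H_d\big(G^{\otimes a}\otimes_RH^d_\m(A)\big).$$
The module $H^d_\m(A)$ vanishes in degrees above $-d$, and the $d$-th term of $G^{\otimes a}$ is generated in degree $a+d$. So the last term of \eqref{triangle} vanishes in degrees above $a$.

It follows that the first map of \eqref{triangle} is surjective in degree $j$ for $a=0,\ldots,j-1$. Thus $H^0_\m(G^{\otimes j})_j\to H^0_\m(R)_j$ is surjective. The map $G^{\otimes j}\to R$ factors through $H_0(G^{\otimes j})=\q^{\otimes j}$, and the result follows.
\end{proof}

As in \cite{HMMS}, we represent $I$ by a matrix of coefficients. Write
$$f_k=\sum_{i=1}^ex_i\,a_{ik}(x,w),\qquad k=1,\ldots,g,$$
with linear forms $a_{ik}$. For a nonzero vector $b\in K^e$ and a new variable $\tau$, put
$$\ell_{k,b}=\sum_{i=1}^eb_i\,a_{ik}(\tau b,w)=\frac{f_k(\tau b,w)}{\tau}\in A[\tau].$$
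These linear forms are the entries of a generalized row of the matrix $(a_{ik})$ after the substitution $x=\tau b$.

\begin{lem}\label{evaluate}
Let $s\in H^0_\m(R)_j$ with $j\geq1$. Then $s$ is represented by a form $h\in K[x_1,\ldots,x_e]_j$ with the following property: $h(b)=0$ for every nonzero $b\in K^e$ such that $\ell_{1,b},\ldots,\ell_{g,b}$ do not span $A[\tau]_1$.
\end{lem}

\begin{proof}
By Proposition~\ref{lift}, $s$ lifts to an element $\sigma\in H^0_\m(\q^{\otimes j})_j$. For degree reasons, $\sigma$ is a $K$-linear combination of tensors $x_{i_1}\otimes\cdots\otimes x_{i_j}$. Let $h$ be the same combination of the monomials $x_{i_1}\cdots x_{i_j}$. Then $h$ represents $s$.

Let $b$ be as in the statement. The ring
$$C=A[\tau]/(\ell_{1,b},\ldots,\ell_{g,b})$$
is a polynomial ring in at least one variable. The substitution $x=\tau b$ sends $f_k$ to $\tau\ell_{k,b}$, so it makes $C$ an $R$-algebra. Since $b\neq0$, the ideal $\m C$ is the homogeneous maximal ideal of $C$. Hence $H^0_\m(C)=0$.

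The map
$$\p\longrightarrow C,\qquad f\longmapsto f(\tau b,w)/\tau,$$
where the division takes place in $A[\tau]$, is $S$-linear and kills each $f_k$. It therefore induces an $R$-linear map $\q\to C$ sending $x_i$ to $b_i$. Multiplying $j$ copies of this map gives an $R$-linear map $\q^{\otimes j}\to C$ that sends $\sigma$ to the scalar $h(b)$. Thus $h(b)\in H^0_\m(C)=0$.
\end{proof}

\begin{thm}\label{linear}
Let $R=S/I$ be a Koszul algebra, with $I$ minimally generated by $g\geq1$ quadrics. Let $\p$ be a linear prime of height $e$ containing $I$, and put $t=\dim_K(I\cap\p^2)_2$. Then
$$\pd_SR\leq g+e-\max\{t,1\}.$$
\end{thm}

\begin{proof}
Go modulo a maximal $R$-regular sequence of linear forms. By Remark~\ref{cut}, this preserves the Koszul property, the projective dimension and $g$. In particular, $I_2$ maps isomorphically onto its image, so $t$ does not decrease. The image of $\p$ is a linear prime of height at most $e$. We may therefore assume that $\depth R=0$. Then $\pd_SR=e+d$, and we must prove that $d\leq g-\max\{t,1\}$.

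Suppose not. Choose the generators of $I$ so that $f_1,\ldots,f_t\in\p^2$. For $k\leq t$ and any nonzero $b$, the form $\ell_{k,b}$ is a scalar multiple of $\tau$. Hence $\ell_{1,b},\ldots,\ell_{g,b}$ span a space of dimension at most
$$\min\{g,\ g-t+1\}=g-\max\{t,1\}+1\leq d.$$
As $A[\tau]_1$ has dimension $d+1$, they do not span it for any $b$.

Let $s$ be a nonzero homogeneous socle element of $R$. It has positive degree because $R\neq K$. The form $h$ given by Lemma~\ref{evaluate} vanishes on all of $K^e$. Since $K$ is infinite, $h=0$. Thus $s=0$, a contradiction.
\end{proof}

\section{Final questions}

The hypothesis on the last column of the Betti table in Theorem~\ref{modules} is used only to find a socle element of degree at most one. Killing a socle element of higher degree leaves the linear strand unchanged, so Proposition~\ref{lower} gives no information about such elements.

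\begin{qst}\label{qst1}
Let $Q$ be a complete intersection of quadrics. Let $M\neq0$ be a linear $Q$-module with $m$ generators that embeds in a free module. Is $\depth M\geq\dim Q-m+1$?
\end{qst}

Corollary~\ref{quadric} is the hypersurface case. A positive answer in general would give $\pd_SR\leq g$ for every Koszul algebra with the Backelin--Roos property.

Question~\ref{QACI} predicts that $\dim R-\depth R\leq g-\h I$. Corollary~\ref{defect} suggests the following weaker statement as an intermediate step.

\begin{qst}\label{qst2}
Does every Koszul algebra $R$ defined by $g\geq1$ quadrics satisfy $\dim R-\depth R\leq g-1$?
\end{qst}

\begin{thebibliography}{99}

\bibitem{AH} T.~Ananyan and M.~Hochster, \emph{Strength conditions, small subalgebras, and Stillman bounds in degree $\leq4$}, Trans. Amer. Math. Soc. \textbf{373} (2020), 4757--4806.

\bibitem{Avramov} L.~L.~Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

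\bibitem{ACI} L.~L.~Avramov, A.~Conca and S.~B.~Iyengar, \emph{Free resolutions over commutative Koszul algebras}, Math. Res. Lett. \textbf{17} (2010), 197--210.

\bibitem{AE} L.~L.~Avramov and D.~Eisenbud, \emph{Regularity of modules over a Koszul algebra}, J. Algebra \textbf{153} (1992), 85--90.

\bibitem{BF} J.~Backelin and R.~Fr\"oberg, \emph{Koszul algebras, Veronese subrings and rings with linear resolutions}, Rev. Roumaine Math. Pures Appl. \textbf{30} (1985), 85--97.

\bibitem{BHI} A.~Boocher, S.~H.~Hassanzadeh and S.~B.~Iyengar, \emph{Koszul algebras defined by three relations}, Homological and computational methods in commutative algebra, Springer INdAM Ser. 20, Springer, 2017, 53--68.

\bibitem{Conca} A.~Conca, \emph{Koszul algebras and their syzygies}, Combinatorial algebraic geometry, Lecture Notes in Math. 2108, Springer, 2014, 1--31.

\bibitem{CINR} A.~Conca, S.~B.~Iyengar, H.~D.~Nguyen and T.~R\"omer, \emph{Absolutely Koszul algebras and the Backelin--Roos property}, Acta Math. Vietnam. \textbf{40} (2015), 353--374.

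\bibitem{Froberg} R.~Fr\"oberg, \emph{Determination of a class of Poincar\'e series}, Math. Scand. \textbf{37} (1975), 29--39.

\bibitem{Green} M.~L.~Green, \emph{The Eisenbud--Koh--Stillman conjecture on linear syzygies}, Invent. Math. \textbf{136} (1999), 411--418.

\bibitem{GMM} Z.~Greif, P.~Mantero and J.~McCullough, \emph{A linear bound on the projective dimension of height $3$ quadratic ideals}, arXiv:2605.15992.

\bibitem{HI} J.~Herzog and S.~Iyengar, \emph{Koszul modules}, J. Pure Appl. Algebra \textbf{201} (2005), 154--188.

\bibitem{HMMS} C.~Huneke, P.~Mantero, J.~McCullough and A.~Seceleanu, \emph{The projective dimension of codimension two algebras presented by quadrics}, J. Algebra \textbf{393} (2013), 170--186.

\bibitem{MM} P.~Mantero and M.~Mastroeni, \emph{Betti numbers of Koszul algebras defined by four quadrics}, J. Pure Appl. Algebra \textbf{225} (2021), 106504.

\bibitem{Mastroeni} M.~Mastroeni, \emph{Koszul almost complete intersections}, J. Algebra \textbf{501} (2018), 285--302.

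\bibitem{McCullough} J.~McCullough, \emph{A family of ideals with few generators in low degree and large projective dimension}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2017--2023.

\bibitem{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, Univ. Lecture Ser. 37, Amer. Math. Soc., 2005.

\bibitem{Sjodin} G.~Sj\"odin, \emph{A set of generators for $\Ext_R(k,k)$}, Math. Scand. \textbf{38} (1976), 199--210.

\bibitem{Tate} J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

\end{thebibliography}

\end{document}
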